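\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage,enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[Lemma]{Definition}
\newtheorem{Remark}[Lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sn}{\mathbb{S}}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\del}{\partial}
\newcommand{\delb}{\bar{\partial}}
\newcommand{\ddb}{i\partial\bar{\partial}}
\newcommand{\lgcot}{\Omega^{1}_{\Xb}(\log D)}
\newcommand{\lgtan}{T_{\Xb}(-\log D)}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

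\title[A Smooth Metric on the Twisted Logarithmic Cotangent Bundle]
{A Smooth Metric on the Twisted Logarithmic Cotangent Bundle of Complex
Hyperbolic Manifolds with Cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a complex hyperbolic manifold whose cusps have uniform depth $d$, and
suppose that its toroidal compactification $\Xb=X\cup D$ has no orbifold points.
Memariansorkhabi proved that $\lgcot\la-rD\ra$ is ample for every rational
$r\in(0,d/4\pi)$. We give a short proof by writing down a hermitian metric on this
$\Q$-vector bundle which is smooth and Griffiths positive on all of $\Xb$. Its
curvature is estimated by completing a square, and ampleness follows from Kodaira's
embedding theorem.
\end{abstract}

\maketitle

\section{Introduction}

Let $X=\Gamma\backslash\mathbb{B}^n$ be the quotient of the unit ball by a
torsion-free non-uniform lattice in $\operatorname{PU}(n,1)$, and let $\Xb=X\cup D$
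be its toroidal compactification. The Bergman metric of $X$ is negatively curved but
degenerates along $D$, and one wants to know how much positivity it leaves on $\Xb$.
The answer involves the uniform depth $d$ of the cusps (Definition \ref{depth}).
Bakker and Tsimerman \cite{BT} showed that $K_{\Xb}+D-(n+1)rD$ is ample for
$0<r<d/4\pi$, and Cadorel \cite{Cad} showed that $\lgcot$ is nef when the parabolic
elements of $\Gamma$ are unipotent.

The purpose of this paper is to give a short proof of the following theorem of
Memariansorkhabi \cite[Theorem A]{Mem}:

\begin{maintheorem}\label{ample}
Suppose that $\Xb$ has no orbifold points. If $r$ is a rational number with
$0<r<d/4\pi$, then the $\Q$-vector bundle
$$\lgcot\la-rD\ra$$
is ample.
\end{maintheorem}

The results of \cite{Mem} on $\Omega^1_{\Xb}$ and on subvarieties of $\Xb$ are
derived from this theorem, and it has recently been applied to perverse sheaves in
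\cite{AM}.

On a compact ball quotient, the cotangent bundle is ample by Kodaira's embedding
theorem, because the Bergman metric is Griffiths negative. We show that the same
argument works in the presence of cusps, once the metric has been changed there:

\begin{maintheorem}\label{metric}
With $X$ and $\Xb$ as in Theorem \ref{ample}, let $r\in(0,d/4\pi)$ be a real number.
There is a hermitian metric $h$ on $T_X$ with the following property. If $q$ is an
equation of $D$ on an open set $W\subset\Xb$, then $|q|^{-2r}h$ extends to a smooth,
positive definite, Griffiths negative metric on $\lgtan_{|W}$.
\end{maintheorem}

In other words, $\lgcot\la-rD\ra$ is Griffiths positive. This is not a formal
consequence of Theorem \ref{ample}, since an ample vector bundle need not carry a
Griffiths positive metric \cite{DX}. From Theorem \ref{ample} we also recover
\cite[Corollary G]{Mem}:

\begin{maincorollary}\label{nef}
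Under the same assumption, $\lgcot$ is nef, and it is ample modulo $D$.
\end{maincorollary}

The proof of Theorem \ref{ample} in \cite{Mem} multiplies the Bergman metric by a
scalar weight, which gives a singular metric on the tautological line bundle. It
computes the curvature as an explicit matrix, shows that the curvature current has no
mass on the boundary, and combines an intersection inequality of Demailly \cite{Dem}
with the Nakai--Moishezon criterion. Subvarieties lying over $D$ need a separate
argument on abelian varieties. One could instead start from the theorem of Bakker and
Tsimerman and transfer positivity from $K_{\Xb}+D$ by comparing curvatures, in the
manner of \cite{Cad}; see also \cite[\S4]{AM}. That route again passes through
singular metrics, and the theorem it starts from is proved with Mumford's good metrics
and Lelong numbers. We need none of these tools. Our proof of Theorem \ref{ample}
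quotes only the standard coordinates on $\Xb$ and Kodaira's theorem, and the theorem
of Bakker and Tsimerman comes out as a by-product (Remark \ref{BTremark}).

Our method is to change the shape of the metric as well as its size. In a cusp, with
height $u$ and horizontal coordinates $\zeta$, we make the replacement
$$
\frac1u\Big(|d\zeta|^2+\frac{|\del u|^2}{u}\Big)
\quad\rightsquigarrow\quad
e^{\chi(u)-ru}\Big(|d\zeta|^2+\frac{|\del u|^2}{m(u)}\Big).
$$
On the left is the Bergman metric. Its two terms decay at different rates, so no
scalar weight can make it smooth and nondegenerate along $D$. We remove this
obstruction by taking for $m$ a concave function that equals $u$ at first and is
eventually constant. The main point is Lemma \ref{square}: the resulting loss of
curvature is as small as we like if $m$ levels off late enough. The twist by $rD$
then absorbs the loss.

The scalar factor is a smooth version of an idea of Bakker and Tsimerman
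\cite[end of \S3]{BT}, also used in \cite[\S5]{Mem}, which is to continue $-\log u$
along a tangent line. The diagonal form of the Bergman metric is taken from
\cite{Mok,Cad}. Closing a cusp smoothly by altering functions of the height goes back
to Hummel and Schroeder \cite{HS}; see also Sarem \cite{Sar}. Those papers construct
metrics on $T_{\Xb}$ for sufficiently deep lattices. The metric $h$ is not required to
be K\"ahler, which leaves us free to choose $\chi$ and $m$ independently.

\section*{Outline of the paper}
In \S\ref{back}, we fix coordinates at the cusps and our conventions on curvature. In
\S\ref{local}, we construct the metric on a model cusp. In \S\ref{global}, we transfer
it to $\Xb$ and deduce Theorem \ref{metric}, Theorem \ref{ample} and Corollary
\ref{nef}.

\section{Background}\label{back}

The first three subsections recall the standard description of the cusps and of
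$\Xb$. It is due to \cite{AMRT,Mok}, and is summarized in \cite[\S2]{BT}.

\subsection{Siegel Domain}
The ball is biholomorphic to
$$\Sn=\{(\zeta,z)\in\C^{n-1}\times\C \mid u>0\},\qquad
u=\operatorname{Im}z-|\zeta|^2 .$$
The Bergman metric $g$, scaled to have K\"ahler form $-\ddb\log u$, is invariant under
all automorphisms of $\Sn$. Given a cusp $c_j$ of $X$, we choose the identification of
$\mathbb{B}^n$ with $\Sn$ so that $c_j$ lies at infinity. Its stabilizer
$\Gamma_j\subset\Gamma$ then consists of Heisenberg isometries. These preserve $u$ and
act on $\zeta$ by maps $\zeta\mapsto A\zeta+\tau$ with $A$ unitary. The vertical
translations in $\Gamma_j$ are generated by $(\zeta,z)\mapsto(\zeta,z+t_j)$ for some
$t_j>0$.

\subsection{Depth of cusps}
\begin{definition}[{\cite[Definition 3.7]{BT}, \cite[Definition 2.3]{Mem}}]
\label{depth}
The uniform depth is the largest number $d$ for which the sets
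$H_j=\Gamma_j\backslash\{u>t_j/d\}$ inject into $X$ and have pairwise disjoint images.
\end{definition}

The automorphism $(\zeta,z)\mapsto(a\zeta,a^2z)$, with $a>0$, multiplies both $u$ and
$t_j$ by $a^2$. We may therefore assume that $t_j=4\pi$ at every cusp. Then
$$H_j=\Gamma_j\backslash\{u>u_0\},\qquad u_0:=4\pi/d,$$
and the hypothesis $r<d/4\pi$ becomes $u_0<1/r$.

\subsection{Toroidal Compactification}\label{toroidal}
Put $q=e^{2\pi iz/t_j}=e^{iz/2}$, so that
\begin{equation}\label{height}
e^{-u}=|q|^2e^{|\zeta|^2}.
\end{equation}
Let
$$U=\{(\zeta,q)\in\C^{n-1}\times\C\mid |q|^2e^{|\zeta|^2}<1\},\qquad
Z=\{q=0\}\subset U.$$
The quotient of $\Sn$ by the vertical translations in $\Gamma_j$ is $U\setminus Z$.
The cusp $c_j$ is compactified by adding $Z$ and dividing by the remaining action of
$\Gamma_j$. The absence of orbifold points means that this action is free. In that case
$\Xb$ is a projective manifold, and the covering $U\setminus Z\to X$ extends to a local
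biholomorphism $U\to\Xb$ which maps $Z$ onto the component $D_j$ of $D$ over $c_j$.

We write a vector of $T_U(-\log Z)$ as
$\sum_k\xi_k\frac{\del}{\del\zeta_k}+w\,q\frac{\del}{\del q}$, so that
$(\zeta,q,\xi,w)$ are holomorphic coordinates on the total space of this bundle. Set
$$\theta=w+\sum_k\xi_k\bar\zeta_k,\qquad \beta=\ddb|\zeta|^2\ge0 .$$
By \eqref{height}, over $U\setminus Z$ the function $\theta$ is the value of $-\del u$
on the vector, and $\ddb u=-\beta$. Hence, for every smooth function $f$ on
$(0,\infty)$,
\begin{equation}\label{chain}
\ddb f(u)=f''(u)\,i\del u\wedge\delb u-f'(u)\,\beta .
\end{equation}
Taking $f=-\log$, we find that the squared norm of the vector in the Bergman metric is
\begin{equation}\label{bergman}
g=\frac1u\Big(|\xi|^2+\frac{|\theta|^2}{u}\Big).
\end{equation}
The functions $u$, $|\xi|^2$ and $\theta$ are all invariant under Heisenberg
isometries. When $n=1$, the variables $\zeta$ and $\xi$ are absent and $\beta=0$.

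\subsection{Curvature and $\Q$-vector bundles}\label{conventions}
Let $E$ be a vector bundle on a complex manifold $Y$, and let $\pi:\Proj(E)\to Y$ be
the bundle of lines in $E^*$. We identify a hermitian metric $h$ on $E^*$ with its
squared norm, a function on the total space of $E^*$. Forms on $Y$ are pulled back to
the total space without change of notation.

Away from the zero section, $\ddb\log h$ is the pull-back of the curvature form
$\Theta(h)$ of the induced metric on $O_{\Proj(E)}(1)$. The metric $h$ is
\emph{Griffiths negative} if, locally on $Y$, there is a positive $(1,1)$-form $\omega$
such that
$$\ddb\log h\ge\omega .$$
This is the usual notion \cite{Gri}, and we use it only in this form. It implies that
$\Theta(h)$ is positive. Indeed, the inequality gives positivity on the tangent vectors
of $\Proj(E)$ that are not tangent to a fiber, and on each fiber $\Theta(h)$ is a
Fubini--Study form.

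If $Y$ is projective, $D$ is a divisor on $Y$, and $r=a/b$ with integers $a,b>0$, then
$E\la-rD\ra$ is called \emph{ample} when the line bundle
$O_{\Proj(E)}(b)\otimes\pi^*O_Y(-aD)$ is ample \cite[\S6.2]{Laz}.

\section{Positivity of $O(1)$ over a cusp}\label{local}

In this section we work on $U$, and the lattice plays no role. We first bound the
curvature that is lost when the inner denominator in \eqref{bergman} is changed. The
proof uses the familiar device of writing $|\theta|^2/m$ as the upper envelope of the
functions $2\operatorname{Re}(\bar\lambda\theta)-|\lambda|^2m$, for $\lambda\in\C$.

\begin{Lemma}\label{square}
Let $s\ge0$, and let $m$ be a smooth positive function on $(0,\infty)$ such that
$m''\le0$ and $1-m'\le sm$. Then the metric
$$F=|\xi|^2+\frac{|\theta|^2}{m(u)}$$
on $T_{U\setminus Z}$ satisfies $\ddb\log F\ge-s\beta$.
\end{Lemma}

\begin{proof}
For every constant $\lambda\in\C$, expanding the squares shows that
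\begin{equation}\label{identity}
F=|\xi+\lambda\zeta|^2+2\operatorname{Re}(\bar\lambda w)
+\frac{|\theta-\lambda m(u)|^2}{m(u)}-|\lambda|^2\big(m(u)+|\zeta|^2\big).
\end{equation}
Fix a point $p$ of the total space outside the zero section, and let $\lambda$ be the
value of $\theta/m(u)$ at $p$. The first term of \eqref{identity} is plurisubharmonic
and the second is pluriharmonic. The third is nonnegative and vanishes at $p$, so its
complex Hessian at $p$ is semi-positive. Applying \eqref{chain} to the last term, we
obtain at $p$
$$
\ddb F\ \ge\ |\lambda|^2\big(-m''\,i\del u\wedge\delb u-(1-m')\beta\big)
\ \ge\ -s|\lambda|^2m\,\beta\ \ge\ -sF\beta ,
$$
where the last step uses $|\lambda|^2m=|\theta|^2/m\le F$.

On the hyperplane $\ker\del F$ of the tangent space at $p$, we have
$\ddb\log F=F^{-1}\ddb F$, so the claimed inequality holds on this hyperplane. The
radial vector $e=\sum_k\xi_k\frac{\del}{\del\xi_k}+w\frac{\del}{\del w}$ spans a
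complement, because $\del F(e)=F\neq0$. It lies in the kernel of both $\ddb\log F$ and
$\beta$, since these forms are pulled back from the projective bundle. The inequality
therefore holds on the whole tangent space.
\end{proof}

We can now construct the metric on the model cusp:

\begin{Proposition}\label{model}
Let $r>0$ and $0<u_1<1/r$. There is a hermitian metric $\tilde h$ on
$T_{U\setminus Z}$, invariant under Heisenberg isometries, such that
\begin{enumerate}[label=(\roman*)]
\item $\tilde h=g$ on $\{u\le u_1\}$;
\item $|q|^{-2r}\tilde h$ extends to a smooth positive definite metric $h_0$ on
$T_U(-\log Z)$;
\item $h_0$ is Griffiths negative on all of $U$.
\end{enumerate}
\end{Proposition}

\begin{proof}
We choose two smooth functions $m$ and $\chi$ on $(0,\infty)$.

Let $m(u)=\int_0^u\mu(x)\,dx$, where $\mu$ is smooth and non-increasing, equals $1$ on
$(0,2/r]$, and vanishes for large $x$. Then $m$ is positive and concave, equals $u$ on
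$(0,2/r]$, and is constant for large $u$. Moreover $1-m'\le\frac r2m$: the left side
vanishes for $u\le2/r$, and the right side is at least $1$ for $u\ge2/r$. So Lemma
\ref{square} applies with $s=r/2$.

Since $r-1/u_1<0$, there is $u_2>u_1$ with $r-1/u_1<-e^{-u_2}$. We can therefore join
the function $r-1/u$ on $(0,u_1]$ to the function $-e^{-u}$ on $[u_2,\infty)$, so as to
get a smooth function with positive derivative. A suitable primitive $\chi$ of this
function satisfies
$$
\chi'<0<\chi'',\qquad
\chi(u)=\begin{cases} ru-\log u & \text{for } u\le u_1,\\
c+e^{-u} & \text{for } u\ge u_2,\end{cases}
$$
where $c$ is a constant. With $F$ as in Lemma \ref{square}, define
$$\tilde h=e^{\chi(u)-ru}F .$$
This metric is invariant, because it depends only on $u$, $|\xi|^2$ and $|\theta|^2$.

(i) For $u\le u_1$ we have $e^{\chi(u)-ru}=1/u$ and $m(u)=u$. Hence $\tilde h=g$ by
\eqref{bergman}.

(ii) By \eqref{height},
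$$h_0=|q|^{-2r}\tilde h=e^{\chi(u)+r|\zeta|^2}F .$$
In a neighborhood of $Z$, the function $\chi(u)=c+|q|^2e^{|\zeta|^2}$ is smooth and
$m(u)$ is a positive constant. Also, $(\xi,\theta)$ are linear coordinates on the
fibers of $T_U(-\log Z)$ which vary smoothly over all of $U$. Thus $h_0$ is smooth and
positive definite across $Z$.

(iii) Lemma \ref{square} gives, over $U\setminus Z$,
$$\ddb\log h_0=\ddb\chi(u)+r\beta+\ddb\log F\ \ge\
\omega:=\ddb\chi(u)+\frac r2\beta .$$
Both sides are smooth across $Z$, so the inequality holds over $U$ by continuity. It
remains to see that $\omega$ is positive. On $U\setminus Z$, formula \eqref{chain} gives
$$\omega=\chi''(u)\,i\del u\wedge\delb u+\Big(\frac r2-\chi'(u)\Big)\beta .$$
This is positive because both coefficients are positive and
$\del u,d\zeta_1,\dots,d\zeta_{n-1}$ is a coframe. At a point of $Z$, the formula
$\chi(u)=c+|q|^2e^{|\zeta|^2}$ gives
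$$\omega=e^{|\zeta|^2}\,i\,dq\wedge d\bar q+\frac r2\beta ,$$
which is positive as well.
\end{proof}

\section{Positivity of $\lgcot$}\label{global}

In this section $\Xb$ has no orbifold points. We write $E=\lgcot$, and
$\pi:\Proj(E)\to\Xb$ for the projection.

\begin{proof}[Proof of Theorem \ref{metric}]
Since $r<d/4\pi$, we can choose $u_1$ with $u_0<u_1<1/r$. Let $\tilde h$ be given by
Proposition \ref{model}. Being invariant, it descends to each of the disjoint open sets
$H_j\subset X$. Let $h$ be $\tilde h$ on each $H_j$, and $g$ on the complement of the
closed sets $\Gamma_j\backslash\{u\ge u_1\}$. The two definitions agree on the overlap
by (i).

Near a point of $H_j\cup D_j$, the local biholomorphism $U\to\Xb$ of \S\ref{toroidal}
identifies $h$ with $\tilde h$. The same is true near a point outside all the sets
$H_j\cup D_j$, using any one cusp: a lift of such a point to $U$ has $u\le u_0<u_1$, so
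both metrics equal $g$ nearby. The theorem now follows from (ii) and (iii). The choice
of local equation for $D$ does not matter, since changing it adds a pluriharmonic
function to $\log(|q|^{-2r}h)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ample}]
Write $r=a/b$ with positive integers $a$ and $b$, and put
$$L=O_{\Proj(E)}(b)\otimes\pi^*O_{\Xb}(-aD).$$
Over $X$ we have $L^{-1}=O_{\Proj(E)}(-b)$, so the metric $h$ of Theorem \ref{metric}
induces a metric on $L^{-1}$ there. Near any point of $\Proj(E)$, a frame of $L^{-1}$ is
given by $q^{-a}\sigma^{b}$, where $q$ is a local equation of $D$ and $\sigma$ is a
frame of $O_{\Proj(E)}(-1)\subset\pi^*\lgtan$. Its squared norm is
$$|q|^{-2a}h(\sigma)^b=\big(|q|^{-2r}h(\sigma)\big)^b .$$
By Theorem \ref{metric} and \S\ref{conventions}, the metric therefore extends smoothly
to $\Proj(E)$, and the dual metric on $L$ has the positive curvature form
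$b\,\Theta(|q|^{-2r}h)$. Kodaira's embedding theorem \cite{Kod} states that a line
bundle on a compact complex manifold is ample if it has a smooth metric of positive
curvature. Hence $L$ is ample.
\end{proof}

Recall that $E$ is \emph{ample modulo $D$} if, for every coherent sheaf $\mathscr F$ on
$\Xb$ and all large $k$, the global sections of $\mathscr F\otimes S^kE$ generate it
over $X$.

\begin{proof}[Proof of Corollary \ref{nef}]
Letting $r\to0$ in Theorem \ref{ample} shows that $E$ is nef. Now fix $r=a/b$ and $L$
as above, and a very ample line bundle $A$ on $\Xb$. Write $k=lb+j$ with $0\le j<b$,
and put $\mathscr G_k=\mathscr F\otimes S^kE\otimes O_{\Xb}(-laD)$. For $1\le p\le n$
and large $k$, Serre vanishing gives
$$H^p(\Xb,\mathscr G_k\otimes A^{-p})
=H^p\big(\Proj(E),\pi^*(\mathscr F\otimes A^{-p})\otimes
O_{\Proj(E)}(j)\otimes L^{l}\big)=0 .$$
So $\mathscr G_k$ is $0$-regular in the sense of Castelnuovo and Mumford, and hence
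globally generated \cite[Theorem 1.8.5]{Laz}. The claim follows, because the natural
map $\mathscr G_k\to\mathscr F\otimes S^kE$ is an isomorphism over $X$.
\end{proof}

\begin{Remark}\label{BTremark}
The function $\chi$ alone gives the theorem of Bakker and Tsimerman quoted in the
introduction. By \eqref{bergman}, the determinant of $g$ in the frame
$\frac{\del}{\del\zeta_k},\,q\frac{\del}{\del q}$ is $u^{-(n+1)}$. On each $H_j$,
replace it by
$$e^{(n+1)(\chi(u)-ru)}=|q|^{2(n+1)r}\,e^{(n+1)(\chi(u)+r|\zeta|^2)} .$$
The function $\chi(u)+r|\zeta|^2$ is smooth and strictly plurisubharmonic on $U$, by the
proof of Proposition \ref{model}. As above, Kodaira's theorem shows that
$K_{\Xb}+D-(n+1)rD$ is ample for rational $r\in(0,d/4\pi)$.
\end{Remark}

\end{document}
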